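\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\nH}{H^3_{\mathrm{nr}}}
\newcommand{\QZl}{\QQ_l/\ZZ_l}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}

\title{On the degree three unramified cohomology\\
of the product of an Enriques surface and a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

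\begin{document}
\maketitle

\begin{abstract}
Let $\FF$ be a finite field of odd characteristic, and let $X$ be a general Enriques surface over $\FF$ whose divisor classes are defined over $\FF$. We prove, for every smooth projective curve $C$ over $\FF$, that the third unramified cohomology group of $X\times C$ vanishes and that the integral Tate conjecture holds for its one-cycles, away from the characteristic. No conjecture is assumed. Over the complex numbers the analogous statements are false.
\end{abstract}

\section{Introduction}

Let $\FF$ be a finite field of characteristic $p$, let $l\neq p$ be a prime, and let $V$ be a smooth projective threefold over $\FF$. Colliot-Th\'el\`ene and Kahn \cite[Question 5.4]{CTK} ask whether the group $\nH(V,\QZl(2))$ can be nonzero. Their question is closely tied to the strong form of the integral Tate conjecture:
\begin{quote}
\textit{The cycle map $CH^2(V)\otimes\ZZ_l\to H^4(V,\ZZ_l(2))$ is surjective.}
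\end{quote}
When $V$ is fibred over a curve, this statement implies the $l$-part of the local-global conjecture for zero-cycles on the generic fibre (\cite{Sa}, \cite[Proposition 3.2]{CT}).

The vanishing of $\nH$ was proved by Parimala and Suresh \cite{PS} for conic bundles, and by Pirutka \cite{Pi} for products $X\times C$ of a curve and a regular surface with trivial Chow group of zero-cycles and torsion-free N\'eron--Severi group. Tian \cite{Ti} treated fibrations in rational surfaces, and Tian and Xu \cite{TX} have now proved the integral Tate conjecture for one-cycles on all separably rationally connected fibrations over a curve. Scavia and Suzuki \cite{SS} treat the cube of the Fermat cubic. Assuming the Tate conjecture for surfaces, they also obtain the surjectivity of the cycle map for liftable varieties and almost all $l$.

Pirutka's hypothesis on torsion excludes a real difficulty. If $X$ is an Enriques surface, the fourth cohomology group of $X\times C$ contains a copy of the $2$-torsion of the Jacobian $J$ of $C$. Benoist and Ottem \cite{BO} showed that over $\mathbb C$, for a very general elliptic curve $C$, these torsion classes contradict the integral Hodge conjecture. Colliot-Th\'el\`ene and Scavia \cite{CTSc} and Scavia \cite{Sc} studied such products over finite fields. They obtain the vanishing under conditions on the Galois action, such as $J(\FF)[2]=0$, which are lost when the field is enlarged. The case where the torsion classes are defined over $\FF$ was left open. We settle it for general Enriques surfaces and all curves.

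\begin{theo}\label{main}
Let $\FF$ be a finite field of characteristic $p\neq2$. Let $X$ be an Enriques surface over $\FF$, with a genus one fibration $f:X\to\PP^1_\FF$. Assume that:
\begin{itemize}
\item[$\mathrm{(H1)}$] the two double fibres of $f$ lie over $0$ and $\infty$, and $X$ has a divisor of degree $2$ on the fibres;
\item[$\mathrm{(H2)}$] over $\bar\FF$, the fibration has twelve singular fibres besides the double fibres.
\end{itemize}
Let $C$ be any smooth, projective, geometrically connected curve over $\FF$, with function field $K$, and let $l\neq p$ be a prime. Then:
\begin{itemize}
\item[(i)] the map $A_0(X_K)\to H^1(C,\mu_2)$ defined by the K3 cover of $X$ is surjective;
\item[(ii)] the cycle map $CH^2(X\times C)\otimes\ZZ_l\to H^4(X\times C,\ZZ_l(2))$ is surjective;
\item[(iii)] $\nH(X\times C,\QZl(2))=0$.
\end{itemize}
\end{theo}

Every Enriques surface over $\bar\FF$ has a genus one fibration with two double fibres and a divisor of degree $2$ on the fibres \cite{CD}. So (H1) holds after a finite extension of $\FF$ which depends only on $X$. It holds, for a suitable coordinate on $\PP^1$, whenever the Galois action on $\Pic\bar X$ is trivial. Hypothesis (H2) is an open condition. Ogg--Shafarevich theory gives an Enriques surface satisfying it from any rational elliptic surface with twelve nodal fibres and any two of its smooth fibres. These data have $8+2$ parameters, which is the number of moduli of Enriques surfaces.

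By (ii), the local-global conjecture of \cite{CT} holds for $X_K$ at every $l\neq p$. The theorem does not cover Enriques surfaces which have no fibration as above, and it does not answer the question of Colliot-Th\'el\`ene and Kahn for arbitrary threefolds.

\medskip

The curves that we construct on $X\times C$ come from Heegner points. In Section~\ref{zc} we reduce the theorem to finding a rational point on one member of a family of genus one curves over a global field. The Birch and Swinnerton-Dyer conjecture is known in analytic rank at most one, but this is of no direct use, because the Jacobian of $f$ already has eight independent sections over $\bar\FF$. We get around this by replacing $C$ with a symmetric curve in $C\times C$, which lets us work with a quadratic twist of the Jacobian. In Section~\ref{mo} we use monodromy to find a member of the family whose Selmer group is as small as possible and whose twist has analytic rank at most one. We conclude in Section~\ref{fp}.

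Several ideas come from earlier work. Producing cycles by choosing a Frobenius element in a monodromy group goes back to Schoen \cite{Sch}; see also \cite{SS}. Finding a point by shrinking a Selmer group is Swinnerton-Dyer's method \cite{CSS}. The comparison of the Selmer groups of two twists follows Mazur and Rubin \cite{MR}, and the appendix uses Katz's method of moments \cite{Ka,Ka2}.

\subsection{Background and notation}

For a variety $Y$ over $\FF$ we write $\bar Y=Y\times_\FF\bar\FF$. Cohomology is \'etale or Galois cohomology. We write $A_0$ for the Chow group of zero-cycles of degree zero. If $Y$ is smooth and projective, $\nH(Y,\QZl(2))$ is the group of classes in $H^3(\FF(Y),\QZl(2))$ whose residues along all divisors of $Y$ vanish. For a smooth projective curve $C$, we identify $H^1(C,\mu_2)$ with the group of functions with even divisor, modulo squares.

A class of degree one with values in a finite Galois module $\mathcal M$ is called \emph{unramified} along a divisor if its restriction to the inertia group is zero. If $j$ is the inclusion of the generic point of a smooth curve $D$, then $H^1(D,j_*\mathcal M)$ is the group of classes unramified at all points of $D$.

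\paragraph{The Chebotarev theorem.}
Let $U$ be a smooth, geometrically connected $\FF$-variety of positive dimension. Let $\gamma\in\pi_1(U)$ have degree $1$, meaning that it lifts the Frobenius of $\FF$, and fix a finite quotient of $\pi_1(U)$. Then there is an integer $e\geq1$ with the following property: for all large $n\equiv1\pmod e$, some point of $U$ over the extension of degree $n$ of $\FF$ has Frobenius conjugate to $\gamma$ in that quotient. If $\pi_1(\bar U)$ maps onto the quotient, one can take $e=1$, and every conjugacy class occurs.

\paragraph{Elliptic curves over global fields.}
Let $A$ be an elliptic curve over a global function field $L$ of odd characteristic, and let $v$ be a place. The \emph{Kummer subgroup} is the image of $A(L_v)/2$ in $H^1(L_v,A[2])$. It has order $|A(L_v)[2]|$, and it is its own orthogonal for the local Tate pairing \cite[I.3]{Mi}. The Selmer group $\Sel_2(A)$ consists of the classes in $H^1(L,A[2])$ which lie in the Kummer subgroup at every place. We use two standard facts (compare \cite[\S2]{MR}).
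\begin{itemize}
\item[(L1)] If $A$ has good reduction or reduction of type $I_1$ at $v$, the Kummer subgroup is the subgroup of unramified classes. Indeed $A(L_v^{\mathrm{nr}})$ is $2$-divisible, and the two subgroups have the same order.
\item[(L2)] If $A$ is a ramified quadratic twist of a curve with good reduction at $v$, the Kummer subgroup contains no nonzero unramified class. Indeed $A(L_v)/2\to A(L_v^{\mathrm{nr}})/2$ is then the inclusion $A(L_v)[2]\subset A[2]$.
\end{itemize}

\begin{theo}[Tate, Qiu]\label{bsd}
If the $L$-function of $A$ vanishes to order at most one at the centre, then $\Sha(A)\{2\}$ is finite, and $\Sha(A)[2]$ has even dimension over $\FF_2$.
\end{theo}

The rank of $A(L)$ equals the order of vanishing, by \cite{Ta} when that order is zero and by \cite{Q} when it is one. This equality implies the finiteness \cite{Ta}. The Cassels--Tate pairing on $\Sha(A)\{2\}$ is then nondegenerate and alternating (\cite[I.6]{Mi}, \cite{PoS}), which gives the last assertion.

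\subsection{Consequences of the hypotheses}

From now on $X$ and $f$ satisfy (H1) and (H2). Let $u$ be the coordinate on $\PP^1$, and let $\Sigma\subset\PP^1\setminus\{0,\infty\}$ be the image of the twelve singular fibres. Let $E$ be the Jacobian of the generic fibre of $f$, and let $\pi:\cE\to\PP^1$ be its minimal regular model.

The Euler number of $X$ is $12$. Hence the twelve fibres are of type $I_1$, and the double fibres have smooth support. The fibres of $\pi$ have the same types \cite[Ch.~V]{CD}. Thus $\pi$ is smooth outside $\Sigma$, and the sheaf $\cN=R^1\pi_*\mu_2$ is $j_*E[2]$. We use the same letter $\cN$ for its inverse images.

\begin{prop}\label{consh}
\begin{itemize}
\item[(i)] Let $D$ be a smooth, projective, connected curve over an algebraically closed field $k\supset\FF$. Let $\varphi:D\to\PP^1_k$ be a finite map which is \'etale over $\Sigma$, except possibly at one point with ramification index $2$. Then $E(k(D))[2]=0$, and the Galois group of $k(D)$ acts on $E[2]$ through the whole of $\GL_2(\FF_2)$.
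\item[(ii)] Let $\PP^1_y\to\PP^1$ be the cover $u=y^2$. The group $H=H^1(\bar\PP^1_y,\cN)$ has dimension $20$.
\item[(iii)] The class of the generic fibre of $f$ lifts to an element $\xi\in H^1(\FF(u),E[2])$. The image of $\xi$ in $H^1(\bar\FF(y),E[2])$ is a nonzero element of $H$.
\end{itemize}
\end{prop}

\begin{proof}
Over $D$, all singular fibres are of type $I_1$, except for at most one of type $I_2$. By Shioda's formula \cite[Theorem 8.6]{Sh}, a nonzero section has height at least $2\deg\varphi-\frac12>0$, so it is not torsion. The image of the Galois group in $\GL_2(\FF_2)\simeq S_3$ contains a transposition, coming from a fibre $I_1$, and fixes no nonzero vector. This proves (i).

By (i), the groups $H^0$ and $H^2$ of $\cN$ on $\bar\PP^1_y$ vanish. The sheaf is tame, and its rank drops by one at $24$ points. Its Euler characteristic is therefore $4-24$, which gives (ii).

By (H1), the class of the generic fibre is killed by $2$, so $\xi$ exists. It is nonzero over $\bar\FF(u)$ because $f$ has a multiple fibre, and it remains nonzero over $\bar\FF(y)$ because $E(\bar\FF(y))[2]=0$. The K3 cover of $\bar X$ is a model of the generic fibre over $\bar\PP^1_y$, and its fibres are reduced. So over the fraction field $L$ of the henselization at any point of $\bar\PP^1_y$, the class $\xi$ comes from $E(L)/2=0$. Thus $\xi$ is everywhere unramified.
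\end{proof}

\section{Zero-cycles on $X_K$ and reduction to a double cover}\label{zc}

The divisor of $u$ on $X$ is even, so $u$ defines a class $\chi\in H^1(X,\mu_2)$. This class generates $H^1(\bar X,\mu_2)=\ZZ/2$; it is the class of the K3 cover. For every field $L\supset\FF$, evaluation followed by the norm gives a homomorphism
$$\chi:CH_0(X_L)\to L^*/L^{*2}.$$
For $L=K$ its image lies in $H^1(C,\mu_2)$, because $X$ is proper. This is the map in Theorem~\ref{main}(i).

By the Lang--Weil estimates, each of the two twists of the K3 cover over $\FF$ has a zero-cycle of degree $1$. Their images are zero-cycles $z_0,z_1$ on $X$ such that
\begin{equation}\label{const}
\deg z_0=\deg z_1=1,\qquad \chi(z_0)\neq\chi(z_1)\ \text{ in }\FF^*/\FF^{*2}.
\end{equation}

The next reduction is close to those in \cite{CTSc,Sc}.

\begin{prop}\label{red1}
In Theorem~\ref{main}, statement (i) implies (ii) and (iii).
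\end{prop}

\begin{proof}
Put $V=X\times C$ and $G=\mathrm{Gal}(\bar\FF/\FF)$, and let $J$ be the Jacobian of $C$. There is an exact sequence
$$0\to H^1(\FF,H^3(\bar V,\ZZ_l(2)))\to H^4(V,\ZZ_l(2))\to H^4(\bar V,\ZZ_l(2))^G\to0.$$
We have $H^1(\bar X,\ZZ_l)=0$ and $H^2(\bar X,\ZZ_l(1))=\Pic\bar X\otimes\ZZ_l$. The group $T=H^3(\bar X,\ZZ_l(2))$ is zero for odd $l$. For $l=2$ it is $\ZZ/2$, and it maps isomorphically to $H^3(\bar X,\ZZ/2)$. The K\"unneth formula gives
\begin{align*}
H^3(\bar V,\ZZ_l(2))&=(\Pic\bar X\otimes T_lJ)\oplus T,\\
H^4(\bar V,\ZZ_l(2))&=\ZZ_l\oplus(\Pic\bar X\otimes\ZZ_l)\oplus(T\otimes H^1(\bar C,\ZZ_l)).
\end{align*}

Let $k/\FF$ be a finite extension which splits $\Pic\bar X$. The group
$$H^1(k,\Pic\bar X\otimes T_lJ)=\Pic X_k\otimes J(k)\{l\}$$
is generated by classes of products of divisors, and corestriction maps it onto $H^1(\FF,\Pic\bar X\otimes T_lJ)$. By \eqref{const}, the class of $(z_0-z_1)\times C$ generates $H^1(\FF,T)$. So the left term of the exact sequence is algebraic.

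In $H^4(\bar V,\ZZ_l(2))$, the invariants of the first two summands are generated by $z_0\times C$ and by products of divisors on $X$ and on $C$. It remains to treat the third summand for $l=2$. By Poincar\'e duality on $\bar X$, the map
$$\alpha\mapsto \mathrm{pr}_{C*}(\alpha\cup\chi)\in H^1(\bar C,\mu_2)$$
kills the first two summands and is bijective on the third. It sends the class of the closure of a zero-cycle $z$ of $X_K$ to the image of $\chi(z)$. Since $H^1(C,\mu_2)$ maps onto $H^1(\bar C,\mu_2)^G$, statement (i) implies (ii).

By \cite[Th\'eor\`eme 2.2]{CTK}, the quotient of $\nH(V,\QZl(2))$ by its maximal divisible subgroup is the torsion subgroup of the cokernel of the cycle map. So (ii) implies that $\nH(V,\QZl(2))$ is divisible. On the other hand, $A_0(X_\Omega)=0$ for every algebraically closed field $\Omega\supset\FF$ \cite{BKL,Co}. Some integer $N>0$ therefore kills the difference between the generic point and $z_0$ in $CH_0(X_{\FF(X)})$. Pairing this difference with a class $\alpha\in\nH(V,\QZl(2))$ shows that $N\alpha$ comes from $H^3(K,\QZl(2))=0$. A divisible group of finite exponent is zero, and this proves (iii).
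\end{proof}

Sections~\ref{mo} and~\ref{fp} are devoted to the following statement. The point is that the function $g$ lives on $B$, while the point is only sought over $B'$.

\begin{prop}\label{key}
Let $B'\to B$ be a double cover of smooth, projective, geometrically connected curves over $\FF$, branched over at least $19$ closed points. Let $g\in H^1(B,\mu_2)$. There are an extension $\FF'/\FF$ of odd degree and a point $Q\in X(\FF'(B'))$ such that $\chi(Q)$ is the image of $g$.
\end{prop}

\begin{prop}\label{red2}
Proposition~\ref{key} implies Theorem~\ref{main}(i).
\end{prop}

\begin{proof}
Let $g\in K^*$ have even divisor. By \eqref{const}, it is enough to find a zero-cycle $z$ on $X_K$, of any degree, with $\chi(z)=g$ up to a constant. Taking norms, we may replace $\FF$ by an extension of large odd degree.

Then there is a function $h:C\to\PP^1$ of odd degree $n\geq19$ whose poles are $n$ distinct rational points. After adding a constant to $h$, we may assume that $b+b'\neq0$ for all branch values $b,b'$ of $h$, equal or not. Put
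$$B'=\{(x,x')\in C\times C:\ h(x)=-h(x')\}.$$
The maps $h$ and $-h$ have no common branch value, so $B'$ is smooth. It is an ample divisor, so it is geometrically connected. Exchanging the two factors defines a nontrivial involution of $B'$, which fixes $(x,x)$ for each pole $x$ of $h$. Let $B$ be the quotient.

The function $g(x)g(x')$ on $B$ is the norm of $g(x)$, so its divisor is even. Proposition~\ref{key} gives a point $Q\in X(\FF'(B'))$ with $\chi(Q)=g(x)g(x')$. The norm of this function along the first projection $B'\to C$ is
$$g^n\cdot\bigl(N_h(g)\circ(-h)\bigr).$$
The function $N_h(g)$ on $\PP^1$ has even divisor, so it is a constant times a square. Since $n$ and $[\FF':\FF]$ are odd, we can take for $z$ the push-forward of $Q$ to $X_K$.
\end{proof}

\section{Monodromy and reduction to analytic rank at most one}\label{mo}

\subsection{Notation and statements}\label{ne}

Keep the notation of Proposition~\ref{key}, and let $R\subset B$ be the branch locus. Call an extension of $\FF$ \emph{admissible} if its degree is a prime which divides neither $|\GL(H)|$ nor the degree of a point of $R$. Such a degree is prime to $6$.

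The class $g$ is given by a line bundle $M$ on $B$ with an isomorphism $M^{\otimes2}\simeq\mathcal O_B$. The square $s^2$ of any nonzero rational section $s$ of $M$ is a function in the class $g$. Let $\rho:Z\to B$ be the projective completion of $M$. Squaring defines a morphism $u:Z\to\PP^1$. Over the $\mu_2$-torsor defined by $g$, the bundle $Z$ becomes a product with $\PP^1_y$, and $u$ becomes $y^2$. By Proposition~\ref{consh}, $\rho_*\cN=0$, and $R^1\rho_*\cN$ is locally constant with fibre $H$. Put
$$\cS=H^1(Z,\cN)=H^{\pi_1(B)}.$$
This group injects into the cohomology of each geometric fibre of $\rho$, and it does not change under an admissible extension.

By Proposition~\ref{consh}(i), a class in $H^1(\FF(Z),E[2])$ is determined by its restriction to the geometric generic fibre of $\rho$. It therefore comes from $\cS$ as soon as that restriction lies in $H$. In particular $u^*\xi$ defines a nonzero element of $\cS$, which we again call $\xi$.

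\begin{lem}\label{local}
After any admissible extension of large enough degree, there are points $s_w\in Z_w(\kappa(w))$, for $w\in R$, with $u(s_w)\notin\Sigma\cup\{\infty\}$, such that evaluation
\begin{equation}\label{ev}
\cS\to\bigoplus_{w\in R}H^1(\kappa(w),s_w^*\cN)
\end{equation}
is surjective with kernel $\{0,\xi\}$. This remains true after further admissible extensions.
\end{lem}

\begin{proof}
Let $\eta_0=\xi,\eta_1,\dots,\eta_r$ be a basis of $\cS$, so that $r\leq19$. Put $U_w=Z_w\setminus u^{-1}(\Sigma\cup\{\infty\})$. The torsors $\eta_i$ define a homomorphism
$$\pi_1(U_w)\to E[2]^{r+1}\rtimes\GL_2(\FF_2).$$
We claim that it is surjective on the geometric fundamental group. That group maps onto $\GL_2(\FF_2)$ by Proposition~\ref{consh}(i), and its image meets $E[2]^{r+1}$ in a submodule. Suppose this submodule is proper. Since $E[2]$ is absolutely irreducible, a nonzero $\FF_2$-linear combination of the projections kills it. The same combination of the $\eta_i$ is then geometrically inflated from $H^1(\GL_2(\FF_2),E[2])=0$. This contradicts the injectivity of the restriction of $\cS$ to a geometric fibre, and proves the claim.

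By the Chebotarev theorem we may prescribe the conjugacy class of the Frobenius $(v_0,\dots,v_r;\sigma)$ of $s_w$. The group $H^1(\kappa(w),s_w^*\cN)$ is $E[2]/(\sigma-1)$, and the value of $\eta_i$ is the class of $v_i$. Choose distinct points $w_1,\dots,w_r$ of $R$. At $w_i$, take $\sigma$ of order $2$, take $v_i\notin(\sigma-1)E[2]$, and take $v_j=0$ for $j\neq i$. At the other points of $R$, take $\sigma$ of order $3$. This gives the first assertion. For the second, restriction to an admissible extension is bijective on both sides of \eqref{ev}.
\end{proof}

We make such an extension, large enough that $B$ also has a rational point $P\notin R$. Let $m$ be a large odd integer. Let $\cA$ be the affine space of sections $s$ of $M(mP)$ which satisfy $s(w)=s_w$ for all $w\in R$ and have a fixed nonzero leading coefficient at $P$. Its direction is $H^0(B,M((m-1)P-R))$. We take $m$ so large that this last line bundle is very ample and that the following holds:
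\begin{itemize}
\item[$(*)$] the sections in $\cA$ take all possible values on any subscheme of length at most $n_0$ of $\bar B$ which is disjoint from $P\cup R$.
\end{itemize}
Here $n_0\geq4$ is an absolute constant, fixed in the appendix.

Each $s\in\cA$ is a section of $Z$, and gives a map $s^2:B\to\PP^1$ of degree $2m$. Let $\Delta\subset\cA$ be the closed subset where this map is not \'etale over $\Sigma$, and put $\cA^0=\cA\setminus\Delta$. The preimage of $\Sigma$ never meets $P\cup R$. A dimension count using $(*)$ shows that $\Delta\neq\cA$. It also shows that, outside a subset of codimension at least $2$ in $\cA$, a member of $\Delta$ has only one ramification point over $\Sigma$, and that this point has index $2$. We call such members of $\Delta$ \emph{ordinary}.

Let $\cE_s\to B$ be the pull-back of $\cE$ by $s^2$, and let $E_s$ be its generic fibre. Let $E'_s$ be the quadratic twist of $E_s$ by $B'/B$. For $s\in\cA^0$, the surfaces $\cE_s$ and $\cE_s\times_BB'$ are smooth and projective. They give two lisse sheaves $\cV$ and $\cW$ on $\cA^0$.

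The first has fibres
$$\cV_s=H^1(\bar B,s^*\cN).$$
By the Leray spectral sequence, $\cV_s=\phi^\perp/\langle\phi\rangle$, where $\phi\in H^2(\bar\cE_s,\mu_2)$ is the class of a fibre. So $\cV$ carries a nondegenerate symmetric bilinear form.

The second has fibres
$$\cW_s=H^1(\bar B,j_*(T_2E'_s\otimes\QQ_2)).$$
This is the anti-invariant part of $H^2(\bar\cE_s\times_{\bar B}\bar B',\QQ_2(1))$, so $\cW$ is orthogonal and pure of weight $0$. Its rank is at least $24m$. For a point $s$ over a finite field, the analytic rank of $E'_s$ is the multiplicity of $1$ as a root of the characteristic polynomial of Frobenius on $\cW_s$.

\begin{prop}\label{mono}
\begin{itemize}
\item[(i)] The geometric monodromy group of $\cV$ is generated by elements $\tau$ such that $\tau-1$ has rank one.
\item[(ii)] Every section of $\cV$ over $\cA^0$ has the form $s\mapsto s^*\eta$ for some $\eta\in\cS$.
\item[(iii)] The Zariski closure of the geometric monodromy group of $\cW$ contains the special orthogonal group.
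\end{itemize}
\end{prop}

We prove (i) and (ii) in the next two subsections, and (iii) in the appendix.

\subsection{Local monodromy}

We work over $\bar\FF$. Take a general line $s=s_0+ts_1$ in $\cA$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, the restriction of $\cV$ to this line has the same monodromy group as $\cV$.

The line meets $\Delta$ only in ordinary members. At such a point, the surface $\cE_s$ has a single singularity, which is an ordinary double point. The space of vanishing cycles has dimension one \cite[XV]{SGA7}. So every element $\tau$ of the inertia group satisfies $\mathrm{rank}(\tau-1)\leq1$ on $\cV$.

We now show that $\cV$ is tame at $t=\infty$. Put $\varepsilon=1/t$, and consider $\bar B\times\mathrm{Spec}\,\bar\FF[[\varepsilon]]$. As a section of $M(mP)$, the general element $s_1$ has only simple zeros. So the zero divisor of $\varepsilon s=\varepsilon s_0+s_1$ is a disjoint union of sections $\sigma_i$. As a rational section of $M$, the element $s$ has divisor
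$$\sum\sigma_i-mP-\{\varepsilon=0\}.$$
Blow up the point where each $\sigma_i$ meets the special fibre. Along the exceptional curve, $s$ has order $0$, except over $P$, where it has order $-m$. Over $P$, blow up $m$ more times, always at the point where the strict transform of $\sigma_i$ meets the special fibre. The order along the new curve increases by one each time, and ends at $0$.

On the resulting model the zeros and the poles of $s$ are disjoint, so $s$ is a morphism to $Z$. The last exceptional curve for each $\sigma_i$ carries one simple zero of $s$, so it maps isomorphically onto a fibre of $Z$. All other components of the special fibre map to $u=\infty$, and hence so do all its nodes. We have only blown up smooth points of the special fibre, so the model is semistable.

Pull $\cE$ back to this model. Near the nodes, the pull-back is smooth over the model, because $\infty\notin\Sigma$. Elsewhere it is smooth over $\bar\FF[[\varepsilon]]$. Its sheaves of nearby cycles are therefore locally those of a smooth point or of a node $ab=\varepsilon$, and inertia acts trivially on them \cite[XV]{SGA7}. So inertia acts unipotently on cohomology with coefficients $\mu_2$. It thus acts through a $2$-group, and it is tame because $p\neq2$.

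Divide the monodromy group by the subgroup generated by all inertia groups at finite points. The quotient is the group of a connected \'etale cover of the affine line which is tame at infinity. It is therefore trivial. This proves Proposition~\ref{mono}(i).\qed

\subsection{Invariant classes}

Let $e:B\times\cA\to Z$ be the evaluation morphism. By Proposition~\ref{consh}(i), $H^0(\bar B,s^*\cN)=0$ for all $s\in\cA^0$. So a section of $\cV$ comes from a class $\theta\in H^1(B\times\cA^0,e^*\cN)$.

Let $Z^0\subset Z$ be the complement of $u^{-1}(\Sigma\cup\{\infty\})$ and of the fibres over $P\cup R$. Let $\Delta_i$ be a component of $\Delta$ of codimension one, with generic point $s$. The residue of $\theta$ along $B\times\Delta_i$ is a rational $2$-torsion point of $E_s$. Since $s$ is ordinary, this residue vanishes by Proposition~\ref{consh}(i). By purity, $\theta$ extends to $e^{-1}(Z^0)$. Now $e^{-1}(Z^0)\to Z^0$ is a torsor under a vector bundle. Hence $\theta=e^*\eta$ there, for some $\eta\in H^1(Z^0,\cN)$.

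The residues of $\eta$ along the fibres of $\rho$ also vanish, by Proposition~\ref{consh}(i) for the map $y^2$. So $\eta$ is defined outside the smooth curve $Y=u^{-1}(\Sigma\cup\{\infty\})_{\mathrm{red}}$. Along each component of $\bar Y$, inertia acts on the torsor $\eta$ through a $2$-group, hence tamely.

Take any $s\in\cA^0(\bar\FF)$. Its image meets every component of $\bar Y$. The intersection multiplicities are odd: they equal $1$ over $\Sigma$ and $m$ over $\infty$. By Abhyankar's lemma, the inertia group of $\bar B$ at a point of intersection acts on the torsor through the same group as the inertia group of the component. But $s^*\eta$ is a restriction of $\theta$, so it is unramified. Hence $\eta$ is unramified along $\bar Y$.

The restriction of $\eta$ to the geometric generic fibre of $\rho$ therefore lies in $H$, and $\eta$ comes from $\cS$. This proves Proposition~\ref{mono}(ii).\qed

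\subsection{Choice of the section}

\begin{prop}\label{choice}
There are an admissible extension $\FF'/\FF$ and a point $s\in\cA^0(\FF')$ such that, over the field $\FF'(B)$:
\begin{itemize}
\item[(a)] $\Sel_2(E_s)=s^*\cS$;
\item[(b)] $E'_s$ has analytic rank at most one.
\end{itemize}
\end{prop}

\begin{proof}
View $\cV$ and $\cW$ as representations of $\Pi=\pi_1(\cA^0)$. Among the elements of $\Pi$ of degree $1$, choose $\gamma$ so that the fixed space $\cV^\gamma$ has the least dimension. We claim that $\cV^\gamma=\cV^\Pi$.

If not, Proposition~\ref{mono}(i) gives a vector $v\in\cV^\gamma$ and a geometric element $\tau$ with $\tau v\neq v$, such that the image of $\tau-1$ is a line $\langle\delta\rangle$. Since $\tau$ is an isometry, $\cV^\tau=\delta^\perp$, and so $(v,\delta)\neq0$. Let $x$ be fixed by $\tau\gamma$. Then
$$(\gamma-1)x=(\tau^{-1}-1)x\in\langle\delta\rangle.$$
The left side is orthogonal to $v$, because $\gamma$ is an isometry fixing $v$. Both sides are therefore zero. Thus $\cV^{\tau\gamma}=\cV^\gamma\cap\cV^\tau$, which does not contain $v$. This contradicts the choice of $\gamma$, and proves the claim.

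The geometric elements which act trivially on $\cV$ form a subgroup of finite index in $\pi_1(\bar\cA^0)$. By Proposition~\ref{mono}(iii), the Zariski closure of its image in $\mathrm O(\cW)$ contains $\mathrm{SO}(\cW)$. In each of the two components of $\mathrm O(\cW)$, the elements for which the eigenvalue $1$ has algebraic multiplicity at most one form a dense open subset. So we may assume that $\gamma$ has this property on $\cW$, without changing its action on $\cV$.

Both properties of $\gamma$ hold on a coset of an open normal subgroup of $\Pi$, and they are invariant under conjugation. By the Chebotarev theorem and Dirichlet's theorem on primes, they hold for the Frobenius of a point $s$ over some admissible extension $\FF'$. This gives (b).

The curve $E_s$ has good reduction or reduction $I_1$ at every place, and $H^0(\bar B,s^*\cN)=0$. By (L1),
$$\Sel_2(E_s)=H^1(B_{\FF'},s^*\cN)=\cV_s^{\mathrm{Frob}}=\cV^\Pi.$$
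Now (a) follows from Proposition~\ref{mono}(ii).
\end{proof}

\section{End of the proof of Theorem~\ref{main}}\label{fp}

By Propositions~\ref{red1} and~\ref{red2}, it remains to prove Proposition~\ref{key}. Take $\FF'$ and $s$ as in Proposition~\ref{choice}. Put $L=\FF'(B)$ and $\xi_s=s^*\xi$. We identify $E'_s[2]$ with $E_s[2]$.

\begin{lem}\label{twist}
We have $\Sel_2(E'_s)=\{0,\xi_s\}$.
\end{lem}

\begin{proof}
Outside $R$, both $E_s$ and $E'_s$ have good reduction or reduction $I_1$. By (L1), their Kummer subgroups agree there. At $w\in R$, the curve $E_s$ has good reduction, and its Kummer subgroup is the unramified subgroup $H^1_{\mathrm{nr}}(L_w,E_s[2])$. Since $s(w)=s_w$, Lemma~\ref{local} and Proposition~\ref{choice}(a) give an exact sequence
\begin{equation}\label{loc}
0\to\{0,\xi_s\}\to\Sel_2(E_s)\to\bigoplus_{w\in R}H^1_{\mathrm{nr}}(L_w,E_s[2])\to0.
\end{equation}
In particular $\xi_s$ vanishes at every place of $R$, so it lies in $\Sel_2(E'_s)$.

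Conversely, let $\eta\in\Sel_2(E'_s)$. For each $\theta\in\Sel_2(E_s)$, the local pairings $\langle\eta_v,\theta_v\rangle$ vanish outside $R$. Global reciprocity gives
$$\sum_{w\in R}\langle\eta_w,\theta_w\rangle=0.$$
By the surjectivity in \eqref{loc}, each $\eta_w$ with $w\in R$ is orthogonal to the unramified subgroup, and is therefore unramified. By (L2), it is zero. So $\eta$ lies in $\Sel_2(E_s)$, and then \eqref{loc} gives $\eta\in\{0,\xi_s\}$.
\end{proof}

By Lemma~\ref{twist}, the group $\Sha(E'_s)[2]$ has dimension at most one. By Proposition~\ref{choice}(b) and Theorem~\ref{bsd}, its dimension is even. It is therefore zero, and $\xi_s$ is the Kummer class of a point of $E'_s(L)$.

Over $\FF'(B')$, the curves $E'_s$ and $E_s$ are isomorphic, compatibly with the identification of their $2$-torsion. So $\xi_s$ has image zero in $H^1(\FF'(B'),E_s)$. That image is the class of the fibre of $f$ over the point $u=s^2$. This fibre thus has a point $Q$ over $\FF'(B')$, and
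$$\chi(Q)=s^2=g\quad\text{modulo squares.}$$
All the extensions of $\FF$ that we made have odd degree. This proves Proposition~\ref{key}, and with it Theorem~\ref{main}.\qed

\subsection*{Appendix: the monodromy of $\cW$}

We prove Proposition~\ref{mono}(iii). For $r\geq1$, the polynomial
$$T_r(x)=\sum_{i=0}^{2r}(-1)^i\frac{(2\pi x)^{2i}}{(2i)!}$$
satisfies $T_r(x)\geq\cos2\pi x$ for real $x$. Its mean for the standard Gaussian law is $\sum_{i=0}^{2r}(-2\pi^2)^i/i!$, which tends to $e^{-2\pi^2}$. Fix $r$ such that this mean is less than $1$. The constant in $(*)$ is $n_0=4r$.

\paragraph*{Traces.}
Let $k$ be an extension of $\FF$ with $q$ elements. The implied constants below do not depend on $k$. For $b\in\PP^1(k)$, put $a(b)=q+1-|\pi^{-1}(b)(k)|$. For $x\in(B\setminus R)(k)$, put $\epsilon(x)=1$ if $x$ lifts to $B'(k)$, and $\epsilon(x)=-1$ otherwise. For $s\in\cA(k)$, define the rational number
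$$t(s)=-\frac1q\sum_{x\in(B\setminus R)(k)}\epsilon(x)\,a(s(x)^2).$$
If $s\in\cA^0(k)$, this is the trace of Frobenius on $\cW_s$. For every $s$, inertia at the points of $R$ acts by $-1$ on the sheaf whose traces are being summed, so its $H^2_c$ vanishes. By Deligne's theorem \cite{De} and constructibility, $t(s)=O(1)$ on the whole of $\cA(k)$.

\paragraph*{Moments.}
Give $\cA(k)$ the uniform probability. For $x\in B(k)$ outside $P\cup R$, consider the random variable $Y_x=q^{-1/2}a(s(x)^2)$. It satisfies $|Y_x|\leq2$. By $(*)$, the value $s(x)$ is uniformly distributed in the line $M_x$, and any $n_0$ of the variables $Y_x$ are independent.

By Proposition~\ref{consh}(i), the sheaf $R^1\pi_*\QQ_2$ is geometrically absolutely irreducible on $\PP^1_y$. So by \cite{De}, the mean $\mu_x$ of $Y_x$ is $O(q^{-1/2})$, and its variance is $1+O(q^{-1/2})$. The mean depends only on the value of $g$ at $x$ in $k^*/k^{*2}$. The quadratic character $\epsilon$ and its product with the character of $g$ are both ramified along $R$. Weil's estimate therefore gives $\sum_x\epsilon(x)\mu_x=O(1)$. Hence
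$$t=-q^{-1/2}\sum_x\epsilon(x)(Y_x-\mu_x)+O(q^{-1/2}).$$

Let $j\leq n_0$, and expand the $j$-th power of this sum. Terms in which some index occurs only once have mean zero. Among the others, those in which some index occurs at least three times contribute $O(q^{-1/2})$ in total. Only the pairings remain. So, as $q\to\infty$, the $j$-th moment of $t$ tends to that of the standard Gaussian law. Since $t$ is bounded and $\Delta(k)$ has probability $O(1/q)$, the same holds on $\cA^0(k)$.

\paragraph*{Conclusion.}
Let $\mathbf G\subset\mathrm O(\cW)$ be the Zariski closure of the geometric monodromy group. It is reductive, since $\cW$ is pure \cite{De}. By the trace formula and \cite{De}, the $j$-th moment of $t$ on $\cA^0(k)$ is, up to $o(1)$, the trace of the Frobenius of $k$ on $(\cW^{\otimes j})^{\mathbf G}$. The eigenvalues on this space have absolute value $1$, so these traces come arbitrarily close to its dimension for infinitely many $k$. It follows that
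$$\dim(\cW^{\otimes2})^{\mathbf G}=1,\qquad\dim(\cW^{\otimes4})^{\mathbf G}=3.$$
Larsen's alternative \cite[Theorem 1.1.6]{Ka} states that a reductive subgroup of an orthogonal group whose fourth tensor power has a three-dimensional space of invariants either is finite or contains the special orthogonal group.

Suppose that $\mathbf G$ is finite. It is absolutely irreducible, so its centralizer in $\mathrm O(\cW)$ is $\{\pm1\}$, and its normalizer is finite. This normalizer contains all Frobenius elements. For $s\in\cA^0(k)$, the rational number $t(s)$ is then a sum of roots of unity, hence an integer, and so $T_r(t(s))\geq1$. But the mean of $T_r(t)$ tends to the Gaussian mean of $T_r$, which is less than $1$. This contradiction shows that $\mathbf G\supset\mathrm{SO}(\cW)$.\qed

\begin{thebibliography}{99}
\small
\bibitem{BO} O. Benoist and J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020).
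\bibitem{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).
\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Conjectures de type local-global sur l'image des groupes de Chow dans la cohomologie \'etale}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem{CTK} J.-L. Colliot-Th\'el\`ene and B. Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory 11 (2013).
\bibitem{CTSc} J.-L. Colliot-Th\'el\`ene and F. Scavia, \emph{Sur la conjecture de Tate enti\`ere pour le produit d'une courbe et d'une surface $CH_0$-triviale sur un corps fini}, Rend. Circ. Mat. Palermo 72 (2023).
\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. 134 (1998).
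\bibitem{Co} K. Coombes, \emph{The $K$-cohomology of Enriques surfaces}, Contemp. Math. 126 (1992).
\bibitem{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.
\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, 1973.
\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.
\bibitem{Ka} N. Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.
\bibitem{Ka2} N. Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Studies 159, 2005.
\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).
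\bibitem{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.
\bibitem{PS} R. Parimala and V. Suresh, \emph{Degree $3$ cohomology of function fields of surfaces}, Int. Math. Res. Not. (2016).
\bibitem{Pi} A. Pirutka, \emph{Sur la cohomologie non ramifi\'ee en degr\'e trois d'un produit}, arXiv preprint, March 2012.
\bibitem{PoS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).
\bibitem{Q} C. Qiu, \emph{The Gross--Zagier--Zhang formula over function fields}, Math. Ann. 384 (2022).
\bibitem{Sa} S. Saito, \emph{Some observations on motivic cohomology of arithmetic schemes}, Invent. Math. 98 (1989).
\bibitem{Sc} F. Scavia, \emph{Autour de la conjecture de Tate enti\`ere pour certains produits de dimension $3$ sur un corps fini}, arXiv:2110.00786.
\bibitem{SS} F. Scavia and F. Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.
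\bibitem{Sch} C. Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. 311 (1998).
\bibitem{Sh} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990).
\bibitem{Ta} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, expos\'e 306 (1966).
\bibitem{Ti} Z. Tian, \emph{Local-global principle and integral Tate conjecture for certain varieties}, arXiv:2211.15915.
\bibitem{TX} Z. Tian and Z. Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.
\end{thebibliography}

\end{document}
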